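\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BH}{\mathcal{B(H)}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cso}{\textsl{CSO}}
\newcommand{\icso}{\textsl{ICSO}}
\newcommand{\rcso}{\textsl{RCSO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Elementary approximation of CSOs]
{An elementary approach to reducible and irreducible approximation of complex symmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


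\begin{abstract}
Liu, Zhao and Zhu proved that every complex symmetric operator on a separable Hilbert space is a norm limit of irreducible complex symmetric operators and, in infinite dimensions, also of reducible ones. We give a short proof that needs nothing beyond the spectral theorem for one self-adjoint operator. In particular, it does not use Voiculescu's theorem. The approximants are symmetric with respect to the same conjugation as the given operator.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\cH$ is a nonzero separable complex Hilbert space and $\BH$ is the algebra of bounded operators on it. Projections are orthogonal, and a bar over a subset of $\BH$ means norm closure. An operator is {\it reducible} if it commutes with a projection other than $0$ and $I$, and {\it irreducible} if it does not.

The density of the irreducible operators in $\BH$ is due to Halmos \cite{Halmos68}, and Radjavi and Rosenthal \cite{RR} found a very short proof. The density of the reducible operators when $\dim\cH=\infty$ was the eighth of Halmos' ten problems \cite{Halmos70}. Voiculescu \cite{Voi} derived it from his noncommutative Weyl--von Neumann theorem.

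A {\it conjugation} on $\cH$ is a conjugate-linear map $C$ with $C^2=I$ and $\la Cx,Cy\ra=\la y,x\ra$ for all $x,y$. An operator $T$ with $CTC=T^*$ is {\it $C$-symmetric}, and the operators having this property for at least one $C$ are the {\it complex symmetric} operators (see \cite{GP}). They form a set $\cso$, which is not norm closed when $\dim\cH=\infty$ (\cite{ZLJ,GarPoore}). Let $\rcso$ and $\icso$ consist of its reducible and its irreducible members. The purpose of this paper is to give a simple proof of the main theorem of Liu, Zhao and Zhu.

\begin{theorem}[{\cite[Theorem 1.2]{LZZ}}]\label{T:main}
\leavevmode
\begin{enumerate}
\item[(a)] For $\dim\cH<\infty$, the set $\rcso$ is closed and nowhere dense in $\cso$, and $\overline{\icso}=\cso$.
\item[(b)] For $\dim\cH=\infty$, one has $\overline{\rcso}=\overline{\icso}=\overline{\cso}$.
\end{enumerate}
\end{theorem}

We first review the earlier proofs of part (b). In \cite{LZZ}, the density of $\rcso$ is deduced from Voiculescu's theorem together with a theorem of Guo, Ji and Zhu \cite{GJZ} on g-normal operators. The proof there of the density of $\icso$ uses in addition Zhu's description of $\overline{\cso}$ \cite{Zhu}, Fredholm theory, and Herrero's perturbation theorem for Cowen--Douglas operators. Wang and Zhu \cite{WZ} later obtained the irreducible half, even with small compact perturbations, from a Weyl--von Neumann--Berg theorem for $C$-symmetric operators; see also \cite{WZZ} for such diagonalization results. We know of no earlier proof of the reducible half that avoids Voiculescu's theorem.

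The proof below uses none of these results. We regard a $C$-symmetric operator as a pair of self-adjoint operators $A,B$ on a real Hilbert space. For irreducible approximation, it is then enough to replace $A$ by a step function of $A$ and to argue as in \cite{RR}. The main point is reducible approximation. Along a suitable orthonormal sequence, the action of $A$ and $B$ converges to that of a limit pair. Larger and larger finite pieces of this limit therefore occur, approximately, in mutually orthogonal subspaces. A moving average of these copies, formula \eqref{Eq:V}, is an isometry whose range almost reduces both $A$ and $B$.

The plan of patching together orthogonal approximate copies comes from the proofs of Voiculescu's theorem in \cite{Voi} and \cite{Arv}; a version for real algebras is in \cite{Kas}. Passing slowly from one copy to another is also the idea of Berg's technique \cite{Berg}, and the limit space is a GNS construction of the kind used by Calkin \cite{Calkin}. The simplification comes from three choices. The limit pair is built from the given operator, so its copies are at hand without Glimm's lemma or completely positive maps. A telescoping sum of projections takes the place of a quasicentral approximate unit. Finally, the scalars are real, so complex symmetry is never lost and need not be restored.

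The same construction also yields the second theorem of \cite{LZZ}, although we do not need it for Theorem \ref{T:main}. Operators $T_1,T_2$ are {\it approximately unitarily equivalent} if $\inf_U\|UT_1-T_2U\|=0$, where $U$ ranges over the unitaries between their spaces.

\begin{theorem}[{\cite[Theorem 1.3]{LZZ}}]\label{T:aue}
For $\dim\cH=\infty$, each member of $\cso$ is approximately unitarily equivalent to a member of $\rcso$.
\end{theorem}

Section \ref{S:fin} treats irreducible approximation in every dimension and proves Theorem \ref{T:main} (a). Part (b) is proved in Subsection \ref{S:red}, and Theorem \ref{T:aue} in Subsection \ref{S:aue}.

\section{Finite-dimensional case}\label{S:fin}

Part (a) rests on the following result, in which $\dim\cH$ may be finite or infinite.

\begin{theorem}\label{T:irr}
Every $C$-symmetric operator on $\cH$ is a norm limit of irreducible $C$-symmetric operators.
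\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:main} (a)]
In finite dimensions the conjugations form a compact set, and so do the projections other than $0$ and $I$. If $T_n\to T$, we can therefore pass to the limit along a subsequence in relations $C_nT_nC_n=T_n^*$ and $P_nT_n=T_nP_n$. Hence $\cso$ and $\rcso$ are closed. Theorem \ref{T:irr} now gives $\overline{\icso}=\cso$. So the closed set $\rcso$ has dense complement in $\cso$, that is, it is nowhere dense in $\cso$.
\end{proof}

Before proving Theorem \ref{T:irr} we recall the standard passage to real scalars. For a conjugation $C$, the set $\cH_C=\{x\in\cH: Cx=x\}$ is a real Hilbert space. We have $\cH=\cH_C+\ii\cH_C$ and $\|x+\ii y\|^2=\|x\|^2+\|y\|^2$ for $x,y\in\cH_C$. Call an operator in $\BH$ {\it real} if it commutes with $C$. Restriction identifies the real operators with the bounded operators on $\cH_C$, preserving norms, products and adjoints. If $A,B\in\BH$ are self-adjoint, then so are $CAC$ and $CBC$, and $C(A+\ii B)C=CAC-\ii CBC$. Thus
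\begin{equation}\label{Eq:real}
A+\ii B \text{ is $C$-symmetric}\iff A\text{ and }B\text{ are real}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:irr}]
Let $T=A+\ii B$ with $A,B$ real and self-adjoint, and let $\eps>0$. Since $CAC=A$, the uniqueness of the spectral measure shows that the spectral projections $Q_m$ of $A$ for the intervals $[m\eps,(m+1)\eps)$, $m\in\bZ$, are real. Orthonormal bases of the spaces $Q_m\cH_C$ together form an orthonormal basis $\{e_j\}\subset\cH_C$ of $\cH$. The operator $\sum_m m\eps Q_m$ is diagonal in this basis and lies within $\eps$ of $A$. Moving each diagonal entry by at most $\eps$, we get a diagonal operator $A'$ with pairwise distinct real entries and $\|A-A'\|\le2\eps$.

Take a unit vector $v\in\cH_C$ with $\la v,e_j\ra\neq0$ for all $j$, and put $B'x=Bx+t\la x,v\ra v$. Each entry $\la B'e_j,e_k\ra$ vanishes for only one value of $t$, so we can choose $t\in(0,\eps)$ for which no entry vanishes. By \eqref{Eq:real}, $T'=A'+\ii B'$ is $C$-symmetric, and $\|T-T'\|\le3\eps$.

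A projection $P\in\BH$ commuting with $T'$ commutes with $A'$ and $B'$. The eigenspaces of $A'$ are one-dimensional, so $Pe_j=p_je_j$ with $p_j\in\{0,1\}$. Then $(p_j-p_k)\la B'e_j,e_k\ra=0$ for all $j,k$, whence $P=0$ or $P=I$.
\end{proof}

\begin{remark}
This is the argument of \cite{RR}, which was adapted in \cite[Theorem 2.1]{LZZ} to complex symmetric operators with diagonal real or imaginary part. The step function removes that hypothesis, at the price that the perturbation need not be compact.
\end{remark}

\section{Infinite-dimensional case}

From now on $\dim\cH=\infty$.

\subsection{Reducible approximation}\label{S:red}

This subsection establishes the counterpart of Theorem \ref{T:irr}.

\begin{theorem}\label{T:red}
Every $C$-symmetric operator on $\cH$ is a norm limit of reducible $C$-symmetric operators.
\end{theorem}

Fix a $C$-symmetric operator $T$. After scaling we may assume $\|T\|\le1$. By \eqref{Eq:real}, $T=A+\ii B$, where $A$ and $B$ may be viewed as self-adjoint contractions on $\cH_C$. The letter $S$ will stand for either of $A$ and $B$. In the next definition and the two lemmas, all spaces and linear maps are over the real field.

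\begin{definition}
A {\it model} of $(A,B)$ consists of
\begin{enumerate}
\item[(i)] a nonzero inner product space $\cK$ which is the union of finite-dimensional subspaces $\cK_0\subset\cK_1\subset\cdots$;
\item[(ii)] symmetric contractions $\wt A,\wt B$ on $\cK$ mapping each $\cK_n$ into $\cK_{n+1}$;
\item[(iii)] linear isometries $W_n:\cK_{n+1}\to\cH_C$, $n\geq0$, with pairwise orthogonal ranges, such that
\begin{equation}\label{Eq:copy}
\|SW_nx-W_n\wt Sx\|\le2^{-n}\|x\|\qquad(x\in\cK_n,\ S=A,B).
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:model}
Given a unit vector $u\in\cH_C$, there is a model of $(A,B)$ in which the range of every $W_n$ is orthogonal to $u$.
\end{lemma}

\begin{proof}
{\it Step 1.} The limit pair.

Let $\cA$ be the linear span of the words in $A$ and $B$, including the empty word $I$. Take an orthonormal sequence $\{e_k\}$ in $\cH_C$. There are countably many words, so after passing to a diagonal subsequence we may assume that $\la Xe_k,Ye_k\ra$ converges for all $X,Y\in\cA$. Define
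\[
\cN=\{X\in\cA:\|Xe_k\|\to0\},\qquad \cK=\cA/\cN,\qquad \la[X],[Y]\ra=\lim_k\la Xe_k,Ye_k\ra .
\]
Then $\cK$ is an inner product space and $\|[I]\|=1$. As $S$ is a self-adjoint contraction, $\wt S[X]=[SX]$ is a well-defined symmetric contraction on $\cK$. Let $\cK_n$ be spanned by the classes of the words of length at most $n$. Then (i) and (ii) hold.

{\it Step 2.} The copies.

Choose a representative $X_x\in\cA$ of each $x\in\cK$, depending linearly on $x$, and put $U_kx=X_xe_k$. For $x,y\in\cK$ we have, as $k\to\infty$,
\begin{equation}\label{Eq:limits}
U_kx\to0\text{ weakly},\qquad \la U_kx,U_ky\ra\to\la x,y\ra,\qquad \|SU_kx-U_k\wt Sx\|\to0 .
\end{equation}
The first holds because $e_k\to0$ weakly, the second by definition, and the third because $SX_x-X_{\wt Sx}\in\cN$.

Suppose that $W_j$ has been chosen for all $j<n$. Let $F$ be the finite-rank projection onto the span of $u$ and the ranges of these $W_j$, and put $Z_k=(I-F)U_k|_{\cK_{n+1}}$. For linear maps on a finite-dimensional space, pointwise convergence implies norm convergence. So the first two limits in \eqref{Eq:limits} give $\|Z_k-U_k|_{\cK_{n+1}}\|\to0$ and $Z_k^*Z_k\to I$. Hence, for large $k$,
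\[
Y_k=Z_k(Z_k^*Z_k)^{-1/2}
\]
is an isometry of $\cK_{n+1}$ into $\ker F$, and $\|Y_k-U_k|_{\cK_{n+1}}\|\to0$. Since $\wt S\cK_n\subset\cK_{n+1}$, the third limit gives $\|(SY_k-Y_k\wt S)|_{\cK_n}\|\to0$. Take $W_n=Y_k$ with $k$ so large that \eqref{Eq:copy} holds.
\end{proof}

Next we average the copies.

\begin{lemma}\label{L:average}
For every model of $(A,B)$ and every integer $N\ge1$, there is a linear isometry $V$ of $\cK$ into the span of the ranges of the $W_n$ such that
\[
\|SV-V\wt S\|\le 8/\sqrt N\qquad(S=A,B).
\]
\end{lemma}

\begin{proof}
Let $E_n$ be the projection of $\cK$ onto the finite-dimensional subspace $\cK_n$, with $E_n=0$ for $n<0$. Let $x\in\cK$. Since $E_nx=x$ for large $n$, all sums below have only finitely many nonzero terms. For each $m\ge1$, telescoping gives
\begin{equation}\label{Eq:tele}
\sum_{n\in\bZ}\|(E_n-E_{n-m})x\|^2=\sum_{n\in\bZ}\big(\|E_nx\|^2-\|E_{n-m}x\|^2\big)=m\|x\|^2 .
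\end{equation}
The $W_n$ are isometries with orthogonal ranges, so the case $m=N$ shows that
\begin{equation}\label{Eq:V}
Vx=\frac1{\sqrt N}\sum_{n\ge0}W_n(E_n-E_{n-N})x
\end{equation}
defines an isometry.

Put $D_n=\wt SE_n-E_n\wt S$. By (ii) we have $\wt SE_n=E_{n+1}\wt SE_n$ for all $n$, and by symmetry $E_n\wt S=E_n\wt SE_{n+1}$. The first identity, with $n-1$ in place of $n$, gives $D_nE_{n-1}=0$. The second gives $D_nE_{n+1}=D_n$. Thus $D_n=D_n(E_{n+1}-E_{n-1})$. As $\|D_n\|\le2$, the case $m=2$ of \eqref{Eq:tele} yields
\begin{equation}\label{Eq:comm}
\sum_{n\in\bZ}\|D_nx\|^2\le8\|x\|^2 .
\end{equation}
Now
\[
\sqrt N\,(SV-V\wt S)x=\sum_{n\ge0}(SW_n-W_n\wt S)(E_n-E_{n-N})x+\sum_{n\ge0}W_n(D_n-D_{n-N})x .
\]
By \eqref{Eq:copy}, the first sum has norm at most $\sum_{n\geq0}2^{-n}\|x\|=2\|x\|$. By \eqref{Eq:comm} and the orthogonality of the ranges, the second has norm at most $2\sqrt8\,\|x\|\le6\|x\|$.
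\end{proof}

\begin{proof}[Proof of Theorem \ref{T:red}]
Fix a unit vector $u\in\cH_C$ and apply Lemma \ref{L:average} to the model of Lemma \ref{L:model}. Let $P$ be the projection of $\cH_C$ onto the closure of $V\cK$. Then $P\ne0$ because $\cK\neq\{0\}$, and $P\ne I$ because $Pu=0$. Since $V$ is an isometry and $(I-P)SV=(I-P)(SV-V\wt S)$, we have
\[
\|PS(I-P)\|=\|(I-P)SP\|\le8/\sqrt N\qquad(S=A,B).
\]
View $P$ as a real projection on $\cH$ and set
\[
T'=PTP+(I-P)T(I-P).
\]
This operator commutes with $P$ and is $C$-symmetric by \eqref{Eq:real}. Moreover $\|T-T'\|\le32/\sqrt N$, and $N$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} (b)]
By Theorems \ref{T:irr} and \ref{T:red}, both $\icso$ and $\rcso$ are dense subsets of $\cso$. So the three sets have the same closure.
\end{proof}

\begin{remark}
The two lemmas and their proofs remain valid over the complex field, for any two self-adjoint contractions on $\cH$. Read in that way, this subsection is a direct proof of Voiculescu's answer to Halmos' eighth problem.
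\end{remark}

\subsection{Approximate unitary equivalence}\label{S:aue}

To obtain Theorem \ref{T:aue}, we apply Lemma \ref{L:average} to infinitely many copies of a model and finish with the usual absorption argument (cf.\ \cite{Arv}).

\begin{proof}[Proof of Theorem \ref{T:aue}]
Let $T=A+\ii B$ be as above and take a model of $(A,B)$. Let $\cK'$ be the space of finitely supported sequences $(x_0,x_1,\dots)$ in $\cK$, with the $\ell^2$ inner product and with $\wt A,\wt B$ acting coordinatewise. Let $\cK_n'$ consist of the sequences in $\cK_n$ with $x_j=0$ for $j>n$. Choose pairwise distinct integers $m(n,j)\ge n+j+1$ for $n,j\geq0$, and define
\[
W_n'(x_0,\dots,x_{n+1},0,\dots)=\sum_{j=0}^{n+1}W_{m(n,j)}x_j
\]
on $\cK'_{n+1}$. Since $\sum_j2^{-m(n,j)}\le2^{-n}$, these data form another model of $(A,B)$.

Let $\cL$ be the complexification of the completion of $\cK$. By \eqref{Eq:real}, the operator $R=\wt A+\ii\wt B$ on $\cL$ is complex symmetric. Write $R^{(\infty)}$ for the direct sum of countably many copies of $R$, acting on $\cL^{(\infty)}$. Given $\eps>0$, apply Lemma \ref{L:average} to the new model with $16/\sqrt N\le\eps$. After completing and complexifying, we get an isometry $V:\cL^{(\infty)}\to\cH$ with
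\[
\|TV-VR^{(\infty)}\|\le\eps,\qquad\|T^*V-V(R^{(\infty)})^*\|\le\eps .
\]
Put $P=VV^*$ and $Z=VR^{(\infty)}V^*+(I-P)T(I-P)$. The second estimate gives $\|PT(I-P)\|=\|(I-P)T^*P\|\le\eps$, so
\[
\|T-Z\|=\|(TV-VR^{(\infty)})V^*+PT(I-P)\|\le2\eps .
\]
As $Z$ has a direct summand unitarily equivalent to $R^{(\infty)}$, there is a unitary $U:\cH\to\cH\oplus\cL$ with $UZ=(Z\oplus R)U$. Then $\|UT-(T\oplus R)U\|\le4\eps$. The operator $T\oplus R$ is reducible, complex symmetric and independent of $\eps$. Identifying $\cH\oplus\cL$ with $\cH$ finishes the proof.
\end{proof}

\end{document}
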